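\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\alb}{\mathbb{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\schur}{\mathbf{S}}
\newcommand{\kz}{\mathscr{K}}
\newcommand{\ids}{\mathscr{S}}
\newcommand{\inv}{\mathscr{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
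\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\db}{\mathsf{db}_-}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\ad}{\mathsf{ad}}

\title[Brauer categories and special identities]{Brauer categories, matrices over free algebras, and the special identities of Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the homology of the special linear and symplectic Lie algebras over a free associative algebra without unit, in characteristic zero, for matrices of every size and in every degree. Following Powell, we write the Chevalley--Eilenberg complex as the Koszul complex of a module over a twisted Brauer category. For a free algebra this module is projective, so that the homology is given by the modification rules of Sam, Snowden and Weyman.

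The case of $2\times 2$ matrices settles two problems on Jordan algebras. First, we give an explicit minimal presentation of the free special Jordan algebra on three generators. It has exactly $3\binom{w-6}{2}$ relations of degree $w$, for each $w\geq 8$. Second, we determine the homology of the Tits--Allison--Gao Lie algebra of the free Jordan algebra on two generators. The vanishing conjectured by Kashuba and Mathieu holds up to homological degree three. The first groups that violate it are described by the invariants of pairs of $3\times 3$ and of $5\times 5$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two problems about free Jordan algebras, and a calculation in Lie algebra homology that solves both. We work over $\C$. The objects studied are defined over $\mathbb{Q}$, so the results hold over any field of characteristic zero. Free algebras are taken without unit.

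Let $W$ be a vector space of finite dimension $D$. Write $F$ for the free associative algebra on $W$ and $P$ for the free Jordan algebra on $W$. The product $a\circ b=\frac12(ab+ba)$ on $F$ gives a homomorphism $P\to F$. Its image is the free special Jordan algebra, and its kernel $\ids$ is the ideal of \emph{special identities}. This ideal is zero for $D\leq 2$, by Shirshov's theorem (see \cite{Jac}), and non-zero for $D\geq 3$, by Albert and Paige \cite{AP}. Glennie \cite{Gl} found explicit elements of degrees $8$ and $9$. Sverchkov \cite{Sv} proved that, for $D=3$, every special identity is a consequence of Glennie's identities. Here `consequence' allows arbitrary substitutions, so the theorem does not say which relations, or how many, are needed to present the free special Jordan algebra.

Kashuba and Mathieu \cite{KM} proposed to study $P$ through its Tits--Allison--Gao Lie algebra $\fsl_2(P)$. They conjectured that $H_d(\fsl_2(P))$ contains neither the trivial nor the adjoint representation of $\fsl_2$ when $d\geq 2$. Dotsenko and Hentzel \cite{DH} disproved this for $D=2$, by showing that the dimensions predicted by the conjecture are wrong in degree $19$. Such a calculation tests an Euler characteristic; it does not determine the homology.

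We therefore ask: what is a minimal set of generators of $\ids$ for $D=3$? What is the homology of $\fsl_2(P)$ for $D=2$?

Both questions lead to the homology of a Lie algebra of $2\times2$ matrices over $F$. This lies far outside the stable range of the theorems of Loday--Quillen--Tsygan type \cite{LQ,LP,Ha,Do}. Our starting point is an idea of Powell \cite{Po}: the Chevalley--Eilenberg complexes for all matrix sizes are values of a single Koszul complex, attached to a module over a twisted walled Brauer category. (For the version without a wall, see \cite{Po2}.) The module includes a `wheeled' term, as in Dotsenko's work \cite{Do}. We observe that, with this term included, the module attached to a free algebra is \emph{projective}. Its Koszul complex is then a sum of Littlewood complexes, whose homology was calculated by Sam, Snowden and Weyman \cite{SSW}.

To state the result, let $\fsl(V;F)$ and $\fsp(V;F)$ be the Lie algebras of Definition \ref{defn:lie}. They are graded by the degree in $W$, which we call the \emph{weight}. For auxiliary spaces $U$, $U'$ of large dimension, set
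\begin{align*}
N_{\lambda,\mu}(W)&:=\Hom_{\GL(U)\times\GL(U')}\big(\schur_\lambda U\otimes\schur_\mu U',\ \Lambda^*(U\otimes U'\otimes W)\big),\\
N_{\mu}(W)&:=\Hom_{\GL(U)}\big(\schur_\mu U,\ \Lambda^*(\Lambda^2U\otimes W)\big).
\end{align*}
The modification rules $i(-)$ and $\tau(-)$ are recalled in Section \ref{subsect:modification}, and $\lambda'$ is the transpose of $\lambda$. The following is proved in Section \ref{sect:free}.

\begin{THM}\label{THM:homology}
Let $V$ be a non-zero finite-dimensional vector space, symplectic in the second formula. For all $d$ and $w$, the weight $w$ part of the homology is given, equivariantly with respect to $V$ and $W$, by
\begin{align*}
H_d(\fsl(V;F))_w&\cong\bigoplus_{\substack{|\lambda|=|\mu|=w\\ i(\lambda,\mu)=w-d}}V_{[\tau(\lambda,\mu)]}\otimes N_{\lambda,\mu}(W),\\
H_d(\fsp(V;F))_w&\cong\bigoplus_{\substack{|\lambda|=2w\\ i(\lambda)=w-d}}V_{[\tau(\lambda)]}\otimes N_{\lambda'}(W).
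\end{align*}
\end{THM}

For $D=1$, these Lie algebras are $\fsl(V)\otimes t\C[t]$ and $\fsp(V)\otimes t\C[t]$, whose homology is due to Garland and Lepowsky \cite{GL}. For $D\geq 2$, the only general results that we know of are the stable ones cited above.

We turn to the first question. In a Jordan algebra, write $L_a$ for multiplication by $a$ and $\{aba\}:=2a\circ(a\circ b)-a^2\circ b$. Set
\begin{equation}\label{eqn:G}
\begin{gathered}
\delta:=4[L_x,L_y],\qquad q:=2x\circ\{yxy\}-\{xy^2x\}-\{yx^2y\},\qquad T:=3L_q\delta-\tfrac12\delta^3,\\
G(x,y,z):=T(z^2)-2z\circ T(z).
\end{gathered}
\end{equation}
In an associative algebra $T$ is the commutator with $[x,y]^3$, so that $G$ vanishes. This is Shestakov's form of Glennie's identity of degree $8$ (see \cite{Mc}). For a basis $x_1,x_2,x_3$ of $W$, put
\[
G_1:=G(x_2,x_3,x_1),\qquad G_2:=G(x_1,x_3,x_2),\qquad G_3:=G(x_1,x_2,x_3),
\]
and let $Q_j$ be the derivation of $P$ such that $Q_j(x_i)=x_j\circ x_i$ for all $i$. Corollary \ref{cor:count} and Theorem \ref{thm:explicit} give:

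\begin{THM}\label{THM:identities}
Suppose that $D=3$. There is an isomorphism of $\GL(W)$-modules
\[
\ids/(P\circ\ids)\cong(\det W)^{\otimes2}\otimes\Lambda^2W\otimes S^*(W).
\]
The elements $Q_1^aQ_2^bQ_3^c\,G_i$, for $a,b,c\geq0$ and $1\leq i\leq 3$, form a minimal set of generators of the ideal $\ids$. Thus a minimal homogeneous presentation of the free special Jordan algebra on three generators has $3\binom{w-6}{2}$ relations in each degree $w\geq 8$, and no others.
\end{THM}

In particular, all special identities in three variables follow from the single identity $G$, which recovers Sverchkov's theorem in characteristic zero. The new content is the minimal list of relations and its module structure.

For the second question, let $\inv_p(W):=S^*(\mathfrak{gl}_p\otimes W)^{\GL_p}$ be the ring of invariants of $D$-tuples of $p\times p$ matrices. The superscripts $\triv$ and $\ad$ denote the multiplicity spaces of the trivial and the adjoint representation of $\fsl_2$. The next statement is proved in Section \ref{sect:jordan}.

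\begin{THM}\label{THM:KM}
Suppose that $D=2$. Then $\fsl_2(P)\cong\fsp(\C^2;F)$, so that all of its homology is given by Theorem \ref{THM:homology} (explicitly, by Proposition \ref{prop:rank_one}). The group $H_d(\fsl_2(P))^\ad$ is zero for $d\in\{2,3\}$ and $H_d(\fsl_2(P))^\triv$ is zero for $1\leq d\leq4$, whereas
\begin{align*}
H_4(\fsl_2(P))^\ad&\cong(\det W)^{\otimes9}\otimes W\otimes\inv_3(W),\\
H_5(\fsl_2(P))^\triv&\cong(\det W)^{\otimes10}\otimes\inv_5(W).
\end{align*}
\end{THM}

The first of these groups begins in weight $19$, which accounts for the discrepancy found in \cite{DH}. The free Jordan algebra on two generators is a retract of that on $D\geq2$ generators. Hence both groups are infinite-dimensional for every $D\geq 2$.

\begin{rem*}
We do not determine the special identities in four or more variables. Our method applies to the Jordan algebra of elements of $F$ that are fixed by reversing words. By Cohn's theorem \cite{Co}, this coincides with the free special Jordan algebra only for $D\leq3$.
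\end{rem*}

\tableofcontents

\section{Background}

This section introduces the Lie algebras and states the theorem of Sam, Snowden and Weyman.

\begin{nota}
For a partition $\lambda$, write $\ell(\lambda)$ for its number of parts, $\schur_\lambda$ for the Schur functor and $[\lambda]$ for the irreducible representation of $\sym_{|\lambda|}$. The irreducible representations of $\Sp(V)$ are written $V_{[\lambda]}$, with $2\ell(\lambda)\leq\dim V$. The rational irreducible representations of $\GL(V)$ are written $V_{[\lambda,\mu]}$, with $\ell(\lambda)+\ell(\mu)\leq\dim V$. The suspension $s$ raises homological degree by one, and the Koszul sign rule applies.
\end{nota}

\subsection{Matrices over a free algebra}

Let $a\mapsto a^*$ be the anti-automorphism of $F$ that fixes $W$, and let $|F|:=F/[F,F]$. The trace $\tr\colon\End(V)\otimes F\to|F|$ vanishes on commutators. If $(V,\omega)$ is symplectic, the tensor product of the symplectic adjoint with $*$ is an anti-automorphism $\dagger$ of $\End(V)\otimes F$.

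\begin{defn}\label{defn:lie}
Let $\fsl(V;F)$ be the kernel of $\tr$. For $V$ symplectic, set
\[
\mathfrak{u}:=\{X\in\End(V)\otimes F\mid X^\dagger=-X\},\qquad \fsp(V;F):=\mathfrak{u}\cap\fsl(V;F).
\]
\end{defn}

\subsection{Modification rules}\label{subsect:modification}

Suppose first that $V$ is symplectic of dimension $2n$, and put $\rho:=(-n-1,-n-2,\ldots)$. The group of finitary signed permutations acts on integer sequences. It is a Coxeter group, generated by the adjacent transpositions and the sign change of the first entry. Let $\lambda$ be a partition. If $\sigma(\lambda'+\rho)=\tau'+\rho$ for a signed permutation $\sigma$ and a partition $\tau$ with $\ell(\tau)\leq n$, then $\sigma$ and $\tau$ are unique. In this case $\tau(\lambda):=\tau$ and $i(\lambda)$ is the length of $\sigma$. Otherwise $i(\lambda):=\infty$.

For $\GL(V)$, with $\dim V=n$, the rule is recursive. If $\ell(\lambda)+\ell(\mu)\leq n$, then $\tau(\lambda,\mu):=(\lambda,\mu)$ and $i(\lambda,\mu):=0$. If not, remove from each of $\lambda$ and $\mu$ the border strip of size $\ell(\lambda)+\ell(\mu)-n-1$ that starts at the first box of the last row. Suppose that both strips exist, are non-empty, and leave partitions $\bar\lambda$, $\bar\mu$. If they occupy $c_1$ and $c_2$ columns, then $\tau(\lambda,\mu):=\tau(\bar\lambda,\bar\mu)$ and $i(\lambda,\mu):=c_1+c_2-1+i(\bar\lambda,\bar\mu)$. In all other cases $i(\lambda,\mu):=\infty$.

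\begin{thm}[{\cite[Sections 3 and 5]{SSW}}]\label{thm:SSW}
Let $E$ and $E'$ be finite-dimensional vector spaces.
\begin{enumerate}
\item For $V$ symplectic, the Koszul complex $S^*(E\otimes V)\otimes\Lambda^\bullet(\Lambda^2E)$ of the space of invariant quadrics $\Lambda^2E$ has $i$th homology
$\bigoplus_{i(\lambda)=i}\schur_\lambda E\otimes V_{[\tau(\lambda)]}$.
\item The Koszul complex $S^*(E\otimes V\oplus E'\otimes V^*)\otimes\Lambda^\bullet(E\otimes E')$ of the space of invariant quadrics $E\otimes E'$ has $i$th homology
$\bigoplus_{i(\lambda,\mu)=i}\schur_\lambda E\otimes\schur_\mu E'\otimes V_{[\tau(\lambda,\mu)]}$.
\end{enumerate}
\end{thm}

\section{Koszul complexes of projective modules}\label{sect:koszul}

We recall the Koszul complexes of \cite{Po,Po2} in a concrete form, and calculate their homology for projective modules. We begin with $V$ symplectic.

For a finite set $X$, consider the exterior algebra on symbols $e_{xy}=-e_{yx}$ of degree $-1$, for distinct $x,y\in X$. A \emph{matching} $m$ is a set of disjoint two-element subsets of $X$. The product of the corresponding symbols spans a line $o(m)$. Write $X\setminus m$ for the set of unmatched elements.

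\begin{defn}
The twisted downward Brauer category $\db$ has finite sets as objects. The space $\db(X,Y)$ is the sum of the lines $o(m)$, indexed by the pairs formed of a matching $m$ in $X$ and a bijection $X\setminus m\to Y$. Composition is given by the exterior product.

The Koszul complex of a $\db$-module $M$, evaluated on $V$, is
\[
\kz(V;M):=\bigoplus_{n\geq0}V^{\otimes n}\otimes_{\sym_n}M(\{1,\ldots,n\}).
\]
Its differential is the sum, over pairs $\{x,y\}$, of the contraction of the factors $x,y$ by $\omega$ tensored with the action of $e_{xy}$.
\end{defn}

\begin{exam}
For the projective module $\db(X,-)$, this is the complex
\[
\kz_X(V)=\bigoplus_m o(m)\otimes V^{\otimes(X\setminus m)}
\]
of $\sym_X\times\Sp(V)$-modules, with differential
\begin{equation}\label{eqn:differential}
\partial\Big(o\otimes\bigotimes_z v_z\Big)=\sum_{\{x,y\}\subset X\setminus m}\omega(v_x,v_y)\,(e_{xy}\wedge o)\otimes\bigotimes_{z\neq x,y}v_z.
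\end{equation}
\end{exam}

In the walled case, $X=X_1\amalg X_2$. The unmatched elements of $X_1$ carry $V$ and those of $X_2$ carry $V^*$. Only the symbols $e_{xy}$ with $x\in X_2$ and $y\in X_1$ are allowed, and evaluation replaces $\omega$. Denote the resulting complex by $\kz_{X_1,X_2}(V)$.

\begin{prop}\label{prop:projective}
There are equivariant isomorphisms
\[
H_{-i}(\kz_X(V))\cong\bigoplus_{\substack{|\lambda|=|X|\\ i(\lambda)=i}}[\lambda]\otimes V_{[\tau(\lambda)]},\qquad
H_{-i}(\kz_{X_1,X_2}(V))\cong\bigoplus_{\substack{|\lambda|=|X_1|,\ |\mu|=|X_2|\\ i(\lambda,\mu)=i}}[\lambda]\otimes[\mu]\otimes V_{[\tau(\lambda,\mu)]}.
\]
\end{prop}

\begin{proof}
Take $E=\C^X$ and replace $V$ by $V^*$ in the first complex of Theorem \ref{thm:SSW}. Its component of multidegree $(1,\ldots,1)$ in $E$ is the linear dual of $\kz_X(V)$, as one sees by transposing (\ref{eqn:differential}). The component of $\schur_\lambda E$ of this multidegree is $[\lambda]$ if $|\lambda|=|X|$, and zero otherwise. Since $[\lambda]$ is self-dual, dualizing gives the first isomorphism. The second follows in the same way, with $E=\C^{X_1}$ and $E'=\C^{X_2}$.
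\end{proof}

\section{The projective module of a free algebra}\label{sect:free}

Here we identify the Chevalley--Eilenberg complexes and prove Theorem \ref{THM:homology}. The symplectic case is treated first.

Consider $w$ \emph{beads}, each with two \emph{ends}, and let $X_w$ be the set of the $2w$ ends. The group $B_w:=\sym_2\wr\sym_w$ acts on $X_w$, and acts on $(sW)^{\otimes w}$ through $\sym_w$. Define
\begin{equation}\label{eqn:C}
\mathscr{C}_w:=\big(\kz_{X_w}(V)\otimes(sW)^{\otimes w}\big)_{B_w}.
\end{equation}
This is the Koszul complex of the projective module $(\db(X_w,-)\otimes(sW)^{\otimes w})_{B_w}$.

\begin{prop}\label{prop:CE}
The weight $w$ part of the Chevalley--Eilenberg complex of $\fsp(V;F)$ is equivariantly quasi-isomorphic to $\mathscr{C}_w$.
\end{prop}

\begin{proof}
The space $\mathscr{C}:=\bigoplus_w\mathscr{C}_w$ is spanned by diagrams. In a diagram, each bead carries an element of $W$, certain pairs of ends are joined by directed edges, and each free end carries an element of $V$. Beads and edges are odd symbols, and reversing an edge changes the sign. Under disjoint union, $\mathscr{C}$ is the free graded-commutative algebra on the space of connected diagrams. A connected diagram is a path or a cycle.

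For a word $a=a_1\cdots a_p$, let $[u|a|v]$ be the path with beads $a_1,\ldots,a_p$, initial end $u$ and final end $v$. Its edges are directed along the path, and its symbols are ordered as $a_1ea_2e\cdots ea_p$. It has degree $1$. Reversing the order of the $2p-1$ symbols gives the sign $(-1)^{p-1}$, and so does reversing the $p-1$ edges. Hence the only relation among paths, besides multilinearity, is
\[
[u|a|v]=[v|a^*|u].
\]
Similarly, let $(a)$ be the cycle with symbols $a_1ea_2e\cdots a_pe$. It has degree $0$ and is invariant under rotation. A reflection reverses the $2p$ symbols, with sign $(-1)^p$; it moves one edge from first to last place, with sign $-1$; and it reverses $p$ edges. Hence $(a^*)=-(a)$.

Define $E_{u,v}\in\End(V)$ by $E_{u,v}(x)=\omega(v,x)u$. Then
\[
E_{u,v}^\dagger=-E_{v,u},\qquad E_{u,v}E_{u',v'}=\omega(v,u')E_{u,v'},\qquad\tr\,E_{u,v}=\omega(v,u).
\]
Send $[u|a|v]$ to $Z-Z^\dagger$, where $Z=E_{u,v}\otimes a$, and send $(a)$ to the class of $a-a^*$. By the relations above, this identifies the span of the paths with $s\mathfrak{u}$ and the span of the cycles with the skew part $|F|^-$ of $|F|$. Therefore
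\[
\mathscr{C}\cong\Lambda^*\mathfrak{u}\otimes S^*(|F|^-).
\]

The differential adds one edge in all possible ways, so it either closes a path or joins two paths. Closing $[u|a|v]$ gives $-\omega(v,u)(a)$, which corresponds to $-\tr(Z-Z^\dagger)$. In the product $[u|a|v]\,[u'|a'|v']$, joining $v$ to $u'$ gives $-\omega(v,u')[u|aa'|v']$, which corresponds to $-(ZZ'-(ZZ')^\dagger)$. The three other ways of joining these paths are obtained by reversing one or both of them, that is, by replacing $Z$ by $-Z^\dagger$ or $Z'$ by $-Z'^\dagger$. With $X=Z-Z^\dagger$ and $X'=Z'-Z'^\dagger$, the sum of the four terms is
\[
-\big(XX'-(XX')^\dagger\big)=-[X,X'].
\]

It follows that the Chevalley--Eilenberg complex $\Lambda^*\fsp(V;F)$ is a subcomplex of $\mathscr{C}$. Filter both complexes by the number of connected components; the filtration is finite in each weight. The associated graded of $\mathscr{C}$ is the free graded-commutative algebra on the complex $-\tr\colon s\mathfrak{u}\to|F|^-$. This map is surjective, since $V\neq0$, and its kernel is $s\,\fsp(V;F)$. So the inclusion is a quasi-isomorphism on the associated graded, and hence a quasi-isomorphism.
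\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:homology}]
Taking coinvariants for $B_w$ is exact, and $(sW)^{\otimes w}$ has degree $w$. Propositions \ref{prop:projective} and \ref{prop:CE} thus give
\[
H_d(\fsp(V;F))_w\cong\bigoplus_{\substack{|\lambda|=2w\\ i(\lambda)=w-d}}V_{[\tau(\lambda)]}\otimes\big([\lambda]\otimes(sW)^{\otimes w}\big)_{B_w}.
\]
The sign character of $\sym_{2w}$ is $-1$ on the exchange of the two ends of a bead, and $+1$ on the permutations of the beads. Hence
\[
\big(U^{\otimes2w}\otimes\mathsf{sgn}\otimes(sW)^{\otimes w}\big)_{B_w}\cong\Lambda^w(\Lambda^2U\otimes W).
\]
By Schur--Weyl duality, the multiplicity space of $\schur_{\lambda'}U$ on the left is $([\lambda]\otimes(sW)^{\otimes w})_{B_w}$. This proves the second formula.

For the first, give each bead one end in $X_1$ and one in $X_2$. In (\ref{eqn:C}), use $\kz_{X_1,X_2}(V)$ and replace $B_w$ by $\sym_w$. Paths and cycles now have a preferred direction, so there are no reflection relations. The paths span $s(\End(V)\otimes F)$ and the cycles span $|F|$. Closing a path gives $-\tr$, and the two ways of joining two paths give $-XX'$ and $X'X$. The filtration argument applies unchanged. Finally, $([\lambda]\otimes[\mu]\otimes(sW)^{\otimes w})_{\sym_w}\cong N_{\lambda,\mu}(W)$, by Schur--Weyl duality.
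\end{proof}

\begin{rem}
For any associative algebra $A$, the complex $\Lambda^*(\End(V)\otimes A)\otimes S^*(|A|)$ is the evaluation on $V$ of one of Powell's Koszul complexes \cite{Po}. What is particular to $A=F$ is that every word, open or cyclic, can be cut into letters in exactly one way. This makes the underlying module projective.
\end{rem}

\section{The case of $2\times2$ matrices}\label{sect:rank_one}

From now on, $\g:=\fsp(\C^2;F)$, and $L(k)$ is the irreducible $\fsl_2$-module of dimension $k+1$. We make Theorem \ref{THM:homology} explicit and extract the groups needed for the applications.

\begin{nota}
Let $k\geq0$ be even and let $I$ be a finite set of positive integers with $k+1\notin I$. Write $\Sigma I$ for the sum of its elements. Let $\mu=\mu(k,I)$ be the partition such that $(\mu_j-j-1)_{j\geq1}$ lists, in decreasing order, the set
\[
I\cup\{-a\mid a\geq1,\ a\notin I,\ a\neq k+1\}.
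\]
Its size is $k+2\Sigma I$.
\end{nota}

\begin{prop}\label{prop:rank_one}
There is an isomorphism
\[
H_*(\g)\cong\bigoplus_{k,I}L(k)\otimes N_{\mu(k,I)}(W).
\]
The summand indexed by $(k,I)$ has weight $\frac k2+\Sigma I$ and homological degree $\frac k2+\#\{a\in I\mid a>k+1\}$.
\end{prop}

\begin{proof}
Here $n=1$, so $\tau(\lambda)$ has the form $(k)$, and
\[
(k)'+\rho=(-1,\ldots,-k,-k-2,-k-3,\ldots).
\]
Thus $\tau(\lambda)=(k)$ if and only if $\lambda'=\mu(k,I)$, where $I$ records the entries whose sign is changed. Since $|\lambda|$ is even, so is $k$. The signed permutation that changes the signs in positions $p_1,\ldots,p_r$ and then sorts the sequence has length $p_1+\cdots+p_r$. The entry $-a$ is in position $a$ if $a\leq k$, and in position $a-1$ if $a>k+1$. Hence $i(\lambda)=\Sigma I-\#\{a\in I\mid a>k+1\}$, and Theorem \ref{THM:homology} gives the result.
\end{proof}

\subsection{A vanishing criterion}

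Fix a basis $(u_i)$ of $U$ and a basis of $W$. The exterior algebra $\Lambda^*(\Lambda^2U\otimes W)$ then has a basis of products of distinct factors $(u_i\wedge u_j)\otimes x$.

\begin{lem}\label{lem:vanishing}
If $N_{\mu(k,I)}(W)\neq0$ and $r=|I|$, then $r(r+3)-k\leq D\,r(r-1)$.
\end{lem}

\begin{proof}
Put $\mu=\mu(k,I)$ and $w=\frac k2+\Sigma I$. Consider a product of $w$ factors which has multidegree $\mu$ in the $u_i$. Each factor contributes at most $1$ to $\mu_1+\cdots+\mu_r$, except for those with $i,j\leq r$. These contribute $2$, and there are at most $D\binom r2$ of them. On the other hand,
\[
\mu_1+\cdots+\mu_r=\Sigma I+\tfrac12r(r+3)=w-\tfrac k2+\tfrac12r(r+3).
\]
The inequality follows.
\end{proof}

\subsection{Three extremal cases}

\begin{lem}\label{lem:extremal}
Let $(D,k,p,c)$ be one of $(3,2,1,2)$, $(2,2,3,1)$, $(2,0,5,0)$. Let $I$ range over the sets that consist of $1,\ldots,k$ together with $p$ integers greater than $k+1$. Then
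\[
\bigoplus_I N_{\mu(k,I)}(W)\cong(\det W)^{\otimes(\binom p2+pk)}\otimes\Lambda^cW\otimes\inv_p(W).
\]
\end{lem}

\begin{proof}
Write the $p$ large elements of $I$ as $(k+1)+(p+1-j+\alpha_j)$, for $1\leq j\leq p$. Then $\alpha$ ranges over the partitions with at most $p$ parts. The positive integers not of the form $p+1-j+\alpha_j$ are the numbers $p+i-\alpha'_i$, for $i\geq1$ \cite[I, (1.7)]{Mac}. Hence, with $h:=p+k+3$,
\[
\mu:=\mu(k,I)=\big(h+\alpha_1,\ldots,h+\alpha_p,\ \underbrace{h-1,\ldots,h-1}_{k},\ \alpha'_1,\alpha'_2,\ldots\big).
\]
In all three cases $h=D(p+k-1)$. When $k=2$, we also have $h-1=Dp+c$.

Split $U=U_1\oplus U_2\oplus U_3$ according to these three blocks, so that $\dim U_1=p$ and $\dim U_2=k$. A basis element of multidegree $\mu$ has degree $ph+|\alpha|$ in $U_1$ and degree $|\alpha|$ in $U_3$. Its factors in
\[
\Lambda^2U_1\otimes W,\qquad U_1\otimes U_2\otimes W,\qquad U_1\otimes U_3\otimes W
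\]
contribute at most $Dp(p-1)$, $Dpk$ and $|\alpha|$ respectively to the degree in $U_1$. These bounds add up to $ph+|\alpha|$, so all three are attained. It follows that every vector of multidegree $\mu$ lies in
\[
Y:=\Lambda^{\mathrm{top}}\big((\Lambda^2U_1\oplus U_1\otimes U_2)\otimes W\big)\otimes\Lambda^*(\Lambda^2U_2\otimes W)\otimes\Lambda^{|\alpha|}(U_1\otimes U_3\otimes W).
\]
A raising operator from one block to an earlier block sends any factor occurring in $Y$ into $(\Lambda^2U_1\oplus U_1\otimes U_2)\otimes W$. Since $Y$ is divisible by the top exterior power of this space, such operators annihilate $Y$. Thus $N_\mu(W)$ is the space of highest weight vectors of multidegree $\mu$ in $Y$ for $\GL(U_1)\times\GL(U_2)\times\GL(U_3)$.

The top exterior power is
\[
(\det U_1)^{\otimes h}\otimes(\det U_2)^{\otimes Dp}\otimes(\det W)^{\otimes(\binom p2+pk)}.
\]
The second factor of $Y$ must therefore contribute $(\det U_2)^{\otimes c}\otimes\Lambda^cW$. The third must contribute the multiplicity space of $\schur_\alpha U_1\otimes\schur_{\alpha'}U_3$. By the Cauchy formula, this is $\Hom_{\GL(U_1)}(\schur_\alpha U_1,\schur_\alpha(U_1\otimes W))$. By the Cauchy formula again, the sum of these spaces over $\alpha$ is $S^*(U_1^*\otimes U_1\otimes W)^{\GL(U_1)}=\inv_p(W)$.
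\end{proof}

\begin{cor}\label{cor:low}
\
\begin{enumerate}
\item If $D\leq3$, then $H_1(\g)=\fsl_2\otimes W$ and $H_2(\g)^\triv=0$.
\item If $D=3$, then $H_2(\g)^\ad\cong(\det W)^{\otimes2}\otimes\Lambda^2W\otimes S^*(W)$.
\item If $D=2$, then $H_d(\g)^\ad=0$ for $d\in\{2,3\}$ and $H_d(\g)^\triv=0$ for $1\leq d\leq4$. Moreover,
\[
H_4(\g)^\ad\cong(\det W)^{\otimes9}\otimes W\otimes\inv_3(W),\qquad H_5(\g)^\triv\cong(\det W)^{\otimes10}\otimes\inv_5(W).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:rank_one}, writing $r=|I|$. Only $k\in\{0,2\}$ can contribute to $H_1(\g)$. For $k=0$, the homological degree is $r$. For $k=2$, it is $1+p$, where $p$ is the number of elements of $I$ greater than $3$; here $r\leq p+2$, with equality exactly when $\{1,2\}\subset I$.

For $k\in\{0,2\}$, Lemma \ref{lem:vanishing} excludes $r\in\{1,2\}$ when $D\leq3$, and excludes $1\leq r\leq4$ when $D=2$. The pair $(k,I)=(2,\emptyset)$ gives $\fsl_2\otimes W$ in degree $1$. This proves (1) and the vanishing statements in (3). The terms that remain in (2) and (3) are exactly those summed in Lemma \ref{lem:extremal}. For (2), note that $\inv_1(W)=S^*(W)$.
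\end{proof}

\section{From Lie algebra homology to Jordan algebras}\label{sect:jordan}

We now relate $H_2(\g)$ to the special identities, using the following classical construction.

Let $\mathbf{T}$ be the category of Lie algebras on which $\fsl_2$ acts by derivations, and which are sums of copies of $L(0)$ and $L(2)$. An object of $\mathbf{T}$ has the form $(\fsl_2\otimes J)\oplus\mathfrak{d}$, where $\mathfrak{d}$ is the space of invariants, and
\[
[\xi\otimes a,\eta\otimes b]=[\xi,\eta]\otimes(a\circ b)+\tr(\xi\eta)\langle a,b\rangle,\qquad\langle a,b\rangle\in\mathfrak{d}.
\]
By Tits \cite{Ti}, $(J,\circ)$ is a Jordan algebra on which $\mathfrak{d}$ acts by derivations, and $\langle a,b\rangle$ acts as $2[L_a,L_b]$. The resulting functor from $\mathbf{T}$ to Jordan algebras has a left adjoint $J\mapsto\fsl_2(J)$. The Jordan algebra of $\fsl_2(J)$ is $J$, and its space of invariants is the span $\langle J,J\rangle$ \cite{AG,KM}.

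\begin{exam}
The symplectic adjoint on $\End(\C^2)$ is $-1$ on $\fsl_2$ and $+1$ on the scalars. Hence $\g$ belongs to $\mathbf{T}$. Its Jordan algebra is $\{a\in F\mid a^*=a\}$, with product $\frac12(ab+ba)$. By adjunction, $P\to F$ induces a morphism
\[
\phi\colon\p:=\fsl_2(P)\longrightarrow\g.
\]
\end{exam}

The next lemma is also contained in \cite{KM}.

\begin{lem}\label{lem:free}
One has $H_1(\p)=\fsl_2\otimes W$ and $H_2(\p)^\triv=H_2(\p)^\ad=0$.
\end{lem}

\begin{proof}
By adjunction, $\p$ is the free object of $\mathbf{T}$ on $\fsl_2\otimes W$. Thus $\p=\mathfrak{f}/\mathfrak{i}$, where $\mathfrak{f}$ is the free Lie algebra on $\fsl_2\otimes W$ and $\mathfrak{i}\subset[\mathfrak{f},\mathfrak{f}]$ is the ideal generated by the isotypic components of type $L(k)$ with $k>2$. Hopf's formula gives $H_2(\p)=\mathfrak{i}/[\mathfrak{f},\mathfrak{i}]$, which is a quotient of the sum of these components.
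\end{proof}

\begin{prop}\label{prop:relations}
If $D\leq3$, then $\phi$ is surjective, its kernel is $(\fsl_2\otimes\ids)\oplus\langle P,\ids\rangle$, and
\[
\ids/(P\circ\ids)\cong H_2(\g)^\ad.
\]
\end{prop}

\begin{proof}
By Corollary \ref{cor:low} and Lemma \ref{lem:free}, $\phi$ is an isomorphism on $H_1$. As $\g$ is positively graded, $\phi$ is surjective. Write its kernel as $\fr=(\fsl_2\otimes\ids)\oplus\fr_0$, where $\fr_0$ is the space of invariants. The five-term exact sequence reduces to
\[
H_2(\p)\longrightarrow H_2(\g)\longrightarrow\fr/[\p,\fr]\longrightarrow0.
\]
By Lemma \ref{lem:free}, the second map is an isomorphism on the trivial and the adjoint components. These components of $[\p,\fr]$ are
\[
[\p,\fr]^\triv=\langle P,\ids\rangle+[\langle P,P\rangle,\fr_0],\qquad
[\p,\fr]^\ad=P\circ\ids+\langle P,P\rangle\cdot\ids+\fr_0\cdot P.
\]
Since $H_2(\g)^\triv=0$, the first of these equals $\fr_0$. The subspace $\langle P,\ids\rangle$ is stable under $\langle P,P\rangle$, so induction on the weight gives $\fr_0=\langle P,\ids\rangle$.

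Finally, $[L_a,L_b]c$ lies in $P\circ\ids$ as soon as one of $a,b,c$ lies in $\ids$. Hence $[\p,\fr]^\ad=P\circ\ids$.
\end{proof}

A set of homogeneous elements of $\ids$ is a minimal set of generators of this ideal if and only if it gives a basis of $\ids/(P\circ\ids)$. Corollary \ref{cor:low} thus yields:

\begin{cor}\label{cor:count}
If $D=3$, then $\ids/(P\circ\ids)\cong(\det W)^{\otimes2}\otimes\Lambda^2W\otimes S^*(W)$. Its weight $w$ part is zero for $w<8$ and has dimension $3\binom{w-6}2$ for $w\geq8$. In particular, $\ids_8\cong(\det W)^{\otimes2}\otimes\Lambda^2W$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{THM:KM}]
For $D=2$, Corollary \ref{cor:low} gives $H_2(\g)^\ad=0$. By Proposition \ref{prop:relations} and induction on the weight, $\ids=0$, so that $\phi$ is an isomorphism. The remaining assertions are part (3) of Corollary \ref{cor:low}.
\end{proof}

\begin{rem}
Several classical theorems reappear here, in characteristic zero. The surjectivity of $\phi$ is Cohn's theorem, and the vanishing of $\ids$ for $D=2$ is Shirshov's. Each generator in Corollary \ref{cor:count} has degree at least $2$ in each variable, which is Macdonald's theorem (see \cite{Jac}).
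\end{rem}

\section{Explicit generators}\label{sect:explicit}

Throughout this section, $D=3$. By Corollary \ref{cor:count}, we know how many generators are required in each weight. It remains to prove that the proposed ones are independent, which we do by evaluating them in the Albert algebra.

\subsection{The identity $G$ in the Albert algebra}

In an associative algebra, put $c=[x,y]$, and let $l$ and $r$ be left and right multiplication by $c$. In the notation of (\ref{eqn:G}), $\delta=l-r$ and $q=c^2$. Therefore
\[
T=\tfrac32(l^2+r^2)(l-r)-\tfrac12(l-r)^3=l^3-r^3
\]
is a derivation. This shows that $G_1,G_2,G_3$ belong to $\ids_8$. Note that $G(x,y,z)$ has multidegree $(3,3,2)$.

We use the first Tits construction of the Albert algebra, $\alb=M_3\oplus M_3\oplus M_3$, where $M_3$ is the algebra of complex $3\times3$ matrices \cite{Mc}. The unit is $(1,0,0)$. For $z=(a_0,a_1,a_2)$, the square is given by
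\begin{equation}\label{eqn:tits}
\begin{gathered}
z^2=z^\#+\tr(z)z-\tr(z^\#)1,\qquad \tr(z)=\tr(a_0),\\
z^\#=(a_0^\#-a_1a_2,\ a_2^\#-a_0a_1,\ a_1^\#-a_2a_0),
\end{gathered}
\end{equation}
where $a^\#$ is the adjugate matrix. Identify $M_3$ with the first summand, which is a Jordan subalgebra. An element $a\in M_3$ acts on the second summand by left multiplication by $\frac12(\tr(a)-a)$, and on the third by right multiplication by the same matrix.

A primitive idempotent $e$ has Peirce decomposition $\alb=\C e\oplus\alb_{1/2}\oplus\alb_0$, indexed by the eigenvalues of $L_e$. We need two standard facts (see \cite{SV}). The group of automorphisms of $\alb$ is transitive on the primitive idempotents. The stabilizer of $e$ is $\mathrm{Spin}_9$, and $\alb_{1/2}$ is its spin representation. As the compact form of $\mathrm{Spin}_9$ is transitive on the sphere $S^{15}$, the multiples of the conjugates of any $y\in\alb_{1/2}$ with $\tr(y^2)\neq0$ are Zariski dense in $\alb_{1/2}$.

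\begin{lem}\label{lem:albert}
Let $e$ be a primitive idempotent of $\alb$.
\begin{enumerate}
\item $G(e,y,z)=0$ for all $y,z\in\alb$.
\item There exist $x,y\in\alb$ such that $G(x,y,e)$ is a non-zero element of $\alb_0$.
\end{enumerate}
\end{lem}

\begin{proof}
First take $x,y\in M_3$, and set $c=[x,y]$ and $\gamma=\frac12\tr(c^2)$. The Cayley--Hamilton theorem gives $c^3=\gamma c+\det c$. The operator $\delta$ acts on the three summands as $a\mapsto[c,a]$, $a\mapsto ca$ and $a\mapsto-ac$ respectively. On the first summand, $T$ is the commutator with $c^3$, so it equals $\gamma\delta$. On the second, $T$ is left multiplication by
\[
\tfrac32(2\gamma-c^2)c-\tfrac12c^3=\gamma c-2\det c.
\]
On the third, it is right multiplication by the negative of this matrix. Thus $T=\gamma\delta+2\det(c)Z$, where $Z(a_0,a_1,a_2):=(0,-a_1,a_2)$. Since $\delta$ is a derivation,
\begin{equation}\label{eqn:albert}
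G(x,y,z)=2\det[x,y]\,\big(Z(z^2)-2z\circ Zz\big)\qquad(x,y\in M_3,\ z\in\alb).
\end{equation}

(1) We may take $e$ to be the matrix unit $E_{33}\in M_3$. For $x=e$, both $\delta$ and $q$ depend only on the component $y_{1/2}$ of $y$ in $\alb_{1/2}$. For $\delta$, this follows from the Peirce multiplication rules. For $q$, the subalgebra generated by $e$ and $y$ is special, by the Shirshov--Cohn theorem \cite{Jac}, and in an associative envelope $[e,y]=[e,y_{1/2}]$. So we may assume that $y\in\alb_{1/2}$. By density, it suffices to treat $y=E_{13}+E_{31}$. Then $\det[e,y]=0$, and (\ref{eqn:albert}) applies.

(2) We may take $e=\frac13(1,1,1)$, which is a primitive idempotent by (\ref{eqn:tits}). The derivative of $z\mapsto z^\#$ at $(1,1,1)$ in the direction $(0,-1,1)$ is $(0,3,-3)$. Polarizing (\ref{eqn:tits}) therefore gives $e\circ Ze=0$, that is, $Ze\in\alb_0$. By (\ref{eqn:albert}), $G(x,y,e)=2\det[x,y]\,Ze$ for $x,y\in M_3$. This is non-zero when $x$ is diagonal with distinct entries and $y=E_{12}+E_{23}+E_{31}$.
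\end{proof}

In particular the $G_i$ are non-zero. Their multidegrees are distinct, so they form a basis of $\ids_8$.

\subsection{Leading terms along a linear subspace}

Fix a primitive idempotent $e$. Write a point of $\alb^3$ as $(X_1,X_2,X_3)$, with
\[
X_i=t_ie+u_i+v_i,\qquad t_i\in\C,\quad u_i\in\alb_{1/2},\quad v_i\in\alb_0.
\]
An element $f\in P$ defines a polynomial map $\alb^3\to\alb$. We write $f\in\m^n$ if all its terms have degree at least $n$ in the variables $(u,v)$. For $f\in\m^6$, let $f^{(6)}$ be the part of degree exactly $6$ in these variables, and let $\Phi(f)$ be the component of $f^{(6)}$ in $\alb_0$.

\begin{lem}\label{lem:independent}
The $G_i$ belong to $\m^6$, and $\Phi(G_1),\Phi(G_2),\Phi(G_3)$ are linearly independent over $\C[t_1,t_2,t_3]$.
\end{lem}

\begin{proof}
Put $Y_i=u_i+v_i$ and first take $t=(1,0,0)$. Then $G_1=G(Y_2,Y_3,e+Y_1)$ has no terms of degree less than $6$ in the $Y_i$. The same holds for $G_3=G(e+Y_1,Y_2,Y_3)$, because its only possible such term is $G(e,Y_2,Y_3)$, which vanishes by Lemma \ref{lem:albert}. The case of $G_2$ is identical. The group $\GL_3$ preserves $\ids_8$, acts linearly on $t$ and on $(u,v)$, and is transitive on the non-zero values of $t$. Hence $\ids_8\subset\m^6$.

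For independence, it is enough to show that the three functions are linearly independent over $\C$ at $t=(1,0,0)$, since this is an open condition on $t$. At that point their multidegrees in $(Y_1,Y_2,Y_3)$ are $(0,3,3)$, $(1,2,3)$ and $(1,3,2)$. So we need only show that each is non-zero.

For arbitrary $x,y\in\alb$, the value $G(x,y,e)$ is the coefficient of $\epsilon^6$ in $G_1(e,\epsilon x,\epsilon y)$. As $G_1\in\m^6$, this coefficient is a value of $G_1^{(6)}$ at $t=(1,0,0)$. Lemma \ref{lem:albert} (2) thus shows that $\Phi(G_1)$ is non-zero there.

The substitutions $x_1\mapsto x_1+\epsilon x_j$, for $j\in\{2,3\}$, fix $t=(1,0,0)$. They therefore preserve the subspace of those $f\in\ids_8$ for which $\Phi(f)$ vanishes at this value of $t$. Since $\ids_8\cong(\det W)^{\otimes2}\otimes\Lambda^2W$, the corresponding derivation sends $G_j$ to a non-zero multiple of $G_1$. So neither $G_2$ nor $G_3$ lies in that subspace.
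\end{proof}

Let $N_t$ and $N_u$ be the Euler operators that measure the degree in $t$ and in $u$.

\begin{lem}\label{lem:operations}
Let $f\in\m^6$ and $g\in P$. Then $g\circ f$ and $Q_jf$ belong to $\m^6$, and
\[
\Phi(g\circ f)=0,\qquad\Phi(Q_jf)=t_j\big(N_t+\tfrac12N_u\big)\Phi(f).
\]
\end{lem}

\begin{proof}
At $u=v=0$, the value of $g$ is a multiple of $e$. Hence $(g\circ f)^{(6)}$ lies in the image of $L_e$, and has no component in $\alb_0$.

As a function, $Q_jf$ is the derivative of $f$ along the vector field with components
\[
X_j\circ X_i=t_jt_ie+\tfrac12(t_ju_i+t_iu_j)+(\text{terms of degree $2$ in }(u,v)).
\]
For $u\in\alb_{1/2}$, let $\nabla_u$ be the derivative in the direction $(t_1u,t_2u,t_3u)$. Then $Q_jf\in\m^6$ and
\[
(Q_jf)^{(6)}=t_j\big(N_t+\tfrac12N_u\big)f^{(6)}+\tfrac12\nabla_{u_j}f^{(6)}.
\]
We claim that $\nabla_uf^{(6)}=0$ for every $u\in\alb_{1/2}$. The derivation $\theta=4[L_u,L_e]$ of $\alb$ sends $e$ to $u$, so that $\theta X_i=t_iu+\theta(u_i+v_i)$. Since $f$ is a Jordan polynomial, its derivative along $(\theta X_1,\theta X_2,\theta X_3)$ is $\theta f$. Comparing the terms of degree $5$ in the variables $u_i,v_i$ proves the claim, and hence the lemma.
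\end{proof}

\begin{thm}\label{thm:explicit}
The classes of the elements $Q_1^aQ_2^bQ_3^c\,G_i$ form a basis of $\ids/(P\circ\ids)$.
\end{thm}

\begin{proof}
Each $Q_j$ is compatible with the derivation of $F$ that takes the same values on $W$, so it preserves $\ids$. Let $\ids'\subset\ids$ be the ideal generated by the elements in the statement. By Lemmas \ref{lem:independent} and \ref{lem:operations}, $\ids'\subset\m^6$ and $\Phi(P\circ\ids')=0$.

Each $\Phi(G_i)$ has degree $2$ in $t$. For $a+b+c=w-8$, Lemma \ref{lem:operations} therefore gives
\[
\Phi(Q_1^aQ_2^bQ_3^c\,G_i)=\Theta_w\big(t_1^at_2^bt_3^c\,\Phi(G_i)\big),\qquad\Theta_w:=\prod_{j=0}^{w-9}\big(2+j+\tfrac12N_u\big).
\]
The operator $\Theta_w$ is invertible. By Lemma \ref{lem:independent}, the $3\binom{w-6}{2}$ proposed generators of weight $w$ are thus linearly independent modulo $P\circ\ids'$.

We conclude by induction on $w$, starting from the vanishing of $\ids$ in weights less than $8$. Suppose that $\ids'$ and $\ids$ agree in weights less than $w$. Then $P\circ\ids'$ and $P\circ\ids$ agree in weight $w$. The proposed generators of weight $w$ are therefore independent in $\ids/(P\circ\ids)$. By Corollary \ref{cor:count}, they form a basis of its weight $w$ part. In particular $\ids'_w=\ids_w$, which completes the induction.
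\end{proof}

Together with Corollary \ref{cor:count}, this proves Theorem \ref{THM:identities}.

\end{document}
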